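# Ghost cycles and true asymptotic cycles in fractional generalizations of multidimensional maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Fractional maps model discrete systems with power-law memory, and their cycles exist only as limits of trajectories. Edelman derived equations that every such limit of a multidimensional map must satisfy. In this paper we study the converse.

We show that it fails robustly, even for stable solutions. For any dimension, any orders in $(0,1)$ and any finite set of periods, there is an open set of maps whose equations have linearly stable solutions of these periods, while every trajectory converges to a fixed point.

For the generalized fractional Hénon map we prove a converse. A solution is the limit of a trajectory if it can be continued to large values of the parameter, first as an attracting and then as a hyperbolic cycle. In an explicit range of parameters this settles the period two problem of the fractional difference Hénon map. We also prove the full converse for strongly nonlinear Hénon and Lozi maps.

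## 1 Introduction

Discrete systems with power-law memory appear in economics [1] and in many other applications. They are obtained by integrating fractional differential equations with kicks [2] or by solving fractional difference equations [3]. Both constructions give Volterra difference equations of convolution type, known as generalized fractional maps.

Periodicity in these maps is an asymptotic notion. Equations for the asymptotically periodic points were derived in [4] for scalar maps of orders $0<\alpha<1$, in [5] for higher orders, and in [6] for multidimensional maps, including the Hénon and Lozi maps. Equations for bifurcation points and closed forms of the coefficients are given in [7, 8]. Asymptotic bifurcation diagrams are drawn by solving these equations.

All these derivations assume that a trajectory converges, so they give necessary conditions. For a regular map the converse is trivial, because one can start on the cycle. A trajectory of a fractional map starts with a constant prehistory and so cannot start on a nonconstant cycle.

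The closest earlier work on the converse is that of Bhalekar and Gade [9]. They found the linear stability region for period two in scalar fractional difference maps. On heuristic and numerical grounds, they proposed that the periodic point equations together with linear stability are necessary and sufficient for a period two limit cycle. A Hill-type linear analysis for continuous time is given in [10].

In this paper we disprove the criterion of [9] and its analogues for every period and dimension (Theorem 1). We then prove a sufficient condition for the generalized fractional Hénon map, with arbitrary orders $\alpha_1,\alpha_2\in(0,1)$ and any period (Theorem 2). Theorem 3 applies it to the period two points of [6], and Theorem 4 treats the Lozi map.

The idea behind Theorem 2 is that the memory of a large initial value acts as a slowly decreasing parameter. It carries a trajectory from the anti-integrable limit down to the prescribed cycle. Trajectories that pass through bifurcations as time goes on were observed numerically in [11]. We borrow continuation from the anti-integrable limit from [12, 13], the method of frozen coefficients from [14], and the usual flip normal form from [15].

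## 2 Preliminaries

### 2.1 Generalized fractional maps and their cycles

We consider the $p$-dimensional map of [6],

$$x_{i,n}=x_{i,0}-\sum_{k=0}^{n-1}U_i(n-k)\,G_i(x_k),\qquad 1\le i\le p. \tag{2.1}$$

Constant factors are absorbed in $G$, so that $U_i(1)=1$. We put $U_i(0)=0$. We assume that $(U_i(n))_{n\ge1}$ is completely monotone and asymptotic to a positive multiple of $n^{\alpha_i-1}$, with $0<\alpha_i<1$. Such a kernel is strictly decreasing and strictly convex. Both kernels of [6] belong to this class: $n^{\alpha-1}$ for fractional maps and $\Gamma(n+\alpha-1)/(\Gamma(\alpha)\Gamma(n))$ for fractional difference maps.

The main result of [6] states that if $x_n-\xi_n\to0$ and $\xi$ is $l$-periodic, then

$$\xi_{i,n+1}-\xi_{i,n}=\sum_{j=0}^{l-1}S_{i,j+1,l}\,G_i(\xi_{n-j}),\qquad \sum_{n=1}^{l}G_i(\xi_n)=0, \tag{2.2}$$

where $S_{i,j+1,l}=\sum_{k\ge0}[U_i(lk+j)-U_i(lk+j+1)]$.

We call a real periodic solution of (2.2) a *cycle*. It is *realized* if $x_n-\xi_n\to0$ for some trajectory of (2.1). Otherwise it is a *ghost*.

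Define

$$u_i(z)=\sum_{n\ge0}U_i(n+1)z^n,\qquad \frac1{u_i(z)}=1-c_i(z),\qquad c_i(z)=\sum_{j\ge1}c_{i,j}z^j,\qquad t_{i,n}=\sum_{j>n}c_{i,j}.$$

The coefficients $c_{i,j}$ are nonnegative [16] and form a completely monotone sequence [17]. In particular $c_i(z)$ is analytic off $[1,\infty)$, and $c_{i,1}=U_i(2)>0$. Since $u_i(1-)=\infty$, we have $\sum_jc_{i,j}=1$. Karamata's Tauberian theorem and monotonicity give

$$t_{i,n}\sim \text{const}\cdot n^{-\alpha_i},\qquad c_{i,j}=O(j^{-1-\alpha_i}). \tag{2.3}$$

For the fractional difference kernel, $1-c_i(z)=(1-z)^{\alpha_i}$.

**Lemma 1.** *Consider the equation*

$$x_{i,n+1}=\sum_{j\ge1}c_{i,j}\,x_{i,n+1-j}-G_i(x_n). \tag{2.4}$$

*The trajectories of (2.1) are its solutions for $n\ge0$ with $x_n=x_0$ for $n<0$. The cycles are its periodic solutions on $\mathbb Z$.*

*Proof.* For the first statement, multiply the generating function of (2.1) by $1-c_i(z)$.

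For the second, take the discrete Fourier transform, so that the backward shift becomes multiplication by a root of unity $z$. The first equation in (2.2) becomes
$$(z^{-1}-1)\hat\xi_i=-\frac{1-z}{1-c_i(z)}\,\hat G_i\qquad(z\ne1),$$
and it is empty at $z=1$. Equation (2.4) becomes $z^{-1}(1-c_i(z))\hat\xi_i=-\hat G_i$. The two agree for $z\neq1$. At $z=1$ the latter is the second equation in (2.2). ∎

### 2.2 Hyperbolic and attracting cycles

The following applies to any equation $\sum_{j\ge-1}M_jx_{n-j}+N(x_n)=0$ with summable coefficients, invertible $M_{-1}$ and $N\in C^1$. Let $\mathcal L$ be its linearization at an $l$-periodic solution $\xi$.

Group $y$ and $f=\mathcal Ly$ into blocks $\mathbf y_k=(y_{kl+1},\dots,y_{kl+l})$ and $\mathbf f_k=(f_{kl},\dots,f_{kl+l-1})$. Then $\mathbf f_k=\sum_{j\ge0}H_j\mathbf y_{k-j}$, with $H_0$ invertible. Put $H(w)=\sum_jH_jw^j$. We call $\xi$

- *hyperbolic* if $\det H(w)\ne0$ for $|w|=1$;
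- *linearly stable* if $\det H(w)\neq0$ for $|w|\le1$;
- *isolated* if, for some $\eta>0$, it is the only solution on $\mathbb Z$ that stays within $\eta$ of $\xi$;
- *attracting* if the same holds for solutions on every half-line $n\le n_0$.

A family of cycles is *uniformly attracting* if one $\eta$ serves all its members. For $p=1$ and $l=2$, linear stability is the condition studied in [9].

**Lemma 2.**

*(a) A cycle is hyperbolic if and only if $\mathcal L$ is invertible on $\ell^\infty(\mathbb Z)$. It is then isolated.*

*(b) A compact continuous family of linearly stable cycles is uniformly attracting.*

*(c) Let $\xi$ be isolated with radius $\eta$. Let $x$ be a bounded solution for $n\ge0$ of the equation with an added forcing that tends to zero. If $\limsup|x_n-\xi_n|\le\eta$, then $x_n-\xi_n\to0$.*

*Proof.* By Wiener's lemma, a hyperbolic $H$ has an inverse with summable Fourier coefficients. In the linearly stable case this inverse is causal, so it also acts on left half-lines. Conversely, a zero of $\det H$ on the unit circle gives a bounded solution of $\mathcal Ly=0$.

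The deviation $y$ of a nearby solution satisfies $\|\mathcal Ly\|=o(\|y\|)$. Hence $y=0$ if $\|y\|$ is small. This proves (a) and (b).

In (c), every pointwise limit of shifts of $x$ by multiples of $l$ is a solution on $\mathbb Z$ within $\eta$ of $\xi$. Therefore it equals $\xi$. ∎

## 3 Periodic points that no trajectory approaches

**Theorem 1.** *Fix $p\ge1$, kernels $U_1,\dots,U_p$ as above, and a finite set $P$ of integers $l\ge2$. There are a smooth $G^*:\mathbb R^p\to\mathbb R^p$ and $\delta>0$ with the following property. For every $G=G^*+e$ with $e\in C^1$, $\sup|e|\le\delta$ and $\sup\|De\|\le\delta$:*

1. *for each $l\in P$, Eq. (2.2) has a linearly stable solution of minimal period $l$;*
2. *all trajectories of (2.1), for all $x_0\in\mathbb R^p$, converge to one and the same fixed point.*

We use the maximum norm on $\mathbb R^p$.

*Proof.* **Choice of the cycles.** We work with the first component and drop the index $1$. For $l\in P$, let $V(j)=S_{j+1,l}$, extended $l$-periodically. Strict convexity of $U$ gives
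$$V(1)>\dots>V(l-1)=\sum_{k\ge1}[U(kl-1)-U(kl)]>\sum_{k\ge1}[U(kl)-U(kl+1)]=V(0)+1.$$

Let $g$ be $l$-periodic with $g_0=1$, $g_1=-1$ and all other values zero. Then $\xi_n=V(n-1)$ satisfies (2.2) with $g_n$ in place of $G(\xi_n)$, and
$$\xi_2>\dots>\xi_l=\xi_0>\xi_1+1. \tag{3.1}$$

The relations between $\xi$ and $g$ are linear and are preserved by adding a constant to $\xi$. Rescale and translate so that $\xi_0=1$ and $\xi_1=-1$. By (3.1), $0<g_0=-g_1<2$. Choose $\beta\in(0,1)$ such that $g_0<1+\beta$ for all $l\in P$.

Now make the zero values of $g$ slightly positive, compensating in $g_1$, and translate each cycle slightly. We obtain pairs $(\xi,g)$, one for each $l\in P$, in which all the points $\xi_n$ are distinct. For some $\kappa\in(0,\beta)$, each point satisfies one of
$$\xi_n>\beta,\quad 0<g_n<\xi_n+\beta-\kappa;\qquad\qquad \xi_n<-\beta,\quad \xi_n-\beta+\kappa<g_n<0.$$

**Choice of the map.** Take $\varepsilon>0$ with $\varepsilon<\min_ic_{i,1}$, $3\varepsilon\beta\le\kappa$, and $\varepsilon|\xi_n|<|g_n|$ at all the points. For each point take a smooth function $\chi_n$ with values in $[0,1]$, equal to $1$ near $\xi_n$ and with small support. Summing over all points of all the cycles, put
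$$\Phi(x)=\varepsilon x+\sum(g_n-\varepsilon\xi_n)\chi_n(x).$$
Then $\Phi(\xi_n)=g_n$, $\Phi'=\varepsilon$ near each $\xi_n$, and $\Phi(x)=\varepsilon x$ on $[-\beta,\beta]$. Moreover,
$$\varepsilon x\le\Phi(x)\le x+\beta-\kappa\quad(x\ge\beta),\qquad x-\beta+\kappa\le\Phi(x)\le\varepsilon x\quad(x\le-\beta). \tag{3.2}$$
Let $G^*(x)=(\Phi(x_1),\varepsilon x_2,\dots,\varepsilon x_p)$ and $\delta<\varepsilon\beta$.

**The cycles are stable.** For $G^*$, the sequences $(\xi_n,0,\dots,0)$ are cycles. Near them, the right-hand side of (2.4) for $G$ is a contraction in the supremum norm, with constant $1-\varepsilon+\delta$. For small $\delta$ it therefore has an $l$-periodic fixed point within $\delta/\varepsilon$ of the original cycle, and the minimal period is still $l$.

The same bound shows that the linearized equation has no nonzero bounded solution on a left half-line. A zero of $\det H$ with $0<|w|\le1$ would give such a solution. This proves statement 1.

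**A barrier.** Write $X_n=x_{1,n}$. The estimates (3.2) are symmetric, so we may assume $X_0\ge-\beta$. We show by induction that $X_n\ge-\beta$ for all $n$.

If $-\beta\le X_n\le\beta$, then (2.4) gives
$$X_{n+1}\ge(c_1-\varepsilon)X_n+\sum_{j\ge2}c_jX_{n+1-j}-\delta\ge-(1-\varepsilon)\beta-\delta\ge-\beta.$$

If $X_n>\beta$, we use instead the difference of two consecutive equations (2.1):
$$X_{n+1}=X_n-G_1(x_n)+\sum_{k<n}[U(n-k)-U(n+1-k)]\,G_1(x_k).$$
The weights are nonnegative with sum at most $1$, and $G_1(x_k)\ge-\varepsilon\beta-\delta$ by the induction hypothesis. Hence (3.2) gives $X_{n+1}\ge-\beta+\kappa-\varepsilon\beta-2\delta\ge-\beta$.

**Convergence.** Since $\Phi(X)\ge\varepsilon X$ for $X\ge-\beta$,
$$X_{n+1}\le(c_1-\varepsilon)X_n+\sum_{j\ge2}c_jX_{n+1-j}+\delta.$$
So $X$ is bounded and $\limsup X_n\le\delta/\varepsilon<\beta$. The other components are bounded by the same estimate. Thus $G(x_n)=\varepsilon x_n+e(x_n)$ for all large $n$.

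Let $x^*$ be the unique solution of $\varepsilon x^*+e(x^*)=0$. Then $|x^*|<\beta$, so $x^*$ is a fixed point. By (2.4), the number $L=\limsup|x_n-x^*|$ satisfies $L\le(1-\varepsilon+\delta)L$. Hence $L=0$. ∎

The case $p=1$, $P=\{2\}$ disproves the sufficiency of the criterion of [9], for every $0<\alpha<1$. The strict inequality $\xi_0>\xi_1+1$ in (3.1) comes from the memory. The cycle makes a longer jump than any trajectory can make from the same point.

## 4 Generalized fractional Hénon map

The map is generated by
$$G_1=-\lambda_1(1-x-ax^2+y),\qquad G_2=-\lambda_2(bx-y).$$
Here $\lambda_i=h^{\alpha_i}$ for the fractional difference map and $\lambda_i=h^{\alpha_i}/\Gamma(\alpha_i)$ for the fractional map. Throughout this section we assume
$$a>0,\qquad \lambda_1>0,\qquad 0<\lambda_2\le1,\qquad b\ge0\ \text{ if }\lambda_2=1. \tag{4.1}$$

### 4.1 Reduction to one equation

Let $r(z)=(1-c_2(z)+\lambda_2z)^{-1}$. Define $E_n$ by $E(z)=\sum E_nz^n=r(z)\sum_nt_{2,n}z^n$. Then
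$$\frac1{E(z)}=(1-z)\bigl(1+\lambda_2zu_2(z)\bigr)=1-(1-\lambda_2)z-\lambda_2\sum_{j\ge1}[U_2(j)-U_2(j+1)]z^{j+1}. \tag{4.2}$$

The subtracted coefficients are nonnegative with sum $1$, and they are positive from $z^2$ on. Hence $E_1=1-\lambda_2$ and $E_n>0$ for $n\ne1$. It also follows that (4.2) vanishes in the closed unit disc only at $z=1$. Since
$$(1-z)/r(z)=(1-c_2(z))/E(z),\qquad r(1)=1/\lambda_2,$$
the function $1/r$ has no zero in the closed disc.

By Jaffard's form of Wiener's lemma [18], an invertible convolution operator with coefficients $O(|j|^{-q})$, $q>1$, has an inverse with the same decay. Thus $r_j=O(j^{-1-\alpha_2})$, and so
$$E_n\sim t_{2,n}/\lambda_2. \tag{4.3}$$

Put $(MX)_n=\sum_{j\ge-1}m_jX_{n-j}$, where
$$m(z)=\sum_{j\ge-1}m_jz^j=\frac{1-c_1(z)}{\lambda_1z}+1-\lambda_2b\,z\,r(z),\qquad K=\sum_j|m_j|.$$
We have $m_j=O(j^{-1-\alpha})$ with $\alpha=\min(\alpha_1,\alpha_2)$.

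Let $X=ax$ and $Y=ay$. Solving the linear equation for $Y$ gives $Y_n=Y_0E_n+\lambda_2b\sum_{k=0}^{n-1}r_{n-1-k}X_k$. With the convention $X_n=0$ for $n<0$, the trajectories are therefore the solutions of
$$(MX)_n+X_n^2=F_n,\qquad F_n=a+Y_0E_n+\lambda_1^{-1}t_{1,n+1}X_0,\qquad n\ge0. \tag{4.4}$$
If $X$ converges to a cycle, so does $Y$.

In the same way, the cycles of the map with parameter $a=s$ are the periodic solutions of
$$MX+X^2=s\quad\text{on }\mathbb Z. \tag{4.5}$$
The elimination of $Y$ is bounded and causal, so the notions of Section 2.2 may be applied to (4.5). The linearization at $\xi$ is $M+2\xi$.

**Lemma 3.** *Let $s>(5+2\sqrt5)K^2/4$. The bounded real solutions of (4.5) are in one-to-one correspondence with their sign sequences, and all sign sequences occur. They depend continuously on $s$, and $M+2X$ is invertible at each of them. For large $s$, $\|(M+2X)^{-1}\|\le2/\sqrt s$.*

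*Proof.* Every bounded solution satisfies $\|X\|\le\rho$, where $\rho>0$ solves $\rho^2=s+K\rho$. The condition on $s$ is equivalent to $s-K\rho>K^2/4$. So for each sign sequence $e$, the map $X\mapsto e\sqrt{s-MX}$ is a contraction of the ball $\|X\|\le\rho$. Its fixed point satisfies $2|X_n|\ge2\sqrt{s-K\rho}>K$. Diagonal dominance gives the remaining statements. ∎

For the regular map $K=1+|b|$, and this is the horseshoe bound of Devaney and Nitecki [19].

### 4.2 Trajectories that converge to a given cycle

**Theorem 2.** *Let $\xi(s)$, $s\ge a$, be a continuous family of real $l$-periodic solutions of (4.5). Suppose that one of the following holds:*

*(i) $\xi(s)$ is hyperbolic for all $s\ge a$;*

*(ii) for some $a_*\ge a$, the family is uniformly attracting on $[a,a_*]$ and hyperbolic for $s>a_*$.*

*Then the cycle $\xi(a)$ is realized. In case (ii) it is the limit of the trajectories from a nonempty open set of initial conditions.*

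*Proof.* In case (i) put $a_*=\underline s=a$. In case (ii) put $\underline s=a_*+\delta$ with $0<\delta\le1$. We fix a large $S>a_*+2$, take $Y_0=R^2$, and let $R\to\infty$. The constants $C$ and $\gamma$ below do not depend on $S$, $R$ or $\delta$.

Define
$$W_n^2=S+R^2(n+1)^{-\alpha_2}+R(n+1)^{-\alpha_1}.$$
For $k\le n$ we have $W_k\le W_n\sqrt{(n+1)/(k+1)}$. Splitting the sum at $j=n/2$ gives, for $J\ge1$,
$$\sum_{J<j\le n}|m_j|W_{n-j}\le CJ^{-\alpha}W_n,\qquad \sum_{-1\le j\le n}|m_j|W_{n-j}\le CW_n. \tag{4.6}$$

**Step 1: the initial segment.** Let $e_0=e_1=1$ and $e_2=-1$. For $n\ge3$ let $e_n$ be the sign of $\xi_n(S)$. We solve
$$X_n=e_n\sqrt{\max(F_n,S)-(MX)_n},\qquad n\ge0, \tag{4.7}$$
where $F_n$ depends on $X_0$ as in (4.4).

For $R/2\le X_0\le2R$, Eqs. (2.3) and (4.3) give
$$\gamma^2W_n^2\le\max(F_n,S)\le\gamma^{-2}W_n^2$$
for some $\gamma\in(0,1)$. The only exception is $n=1$ when $\lambda_2=1$. Consider the closed set of sequences with
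$$R/2\le X_0\le2R,\qquad \gamma W_n/2\le e_nX_n\le2W_n/\gamma\quad(n\ge1).$$
In the exceptional case we replace the condition at $n=1$ by $\sqrt S\le X_1\le R^{2/3}$.

On this set $|(MX)_n|\le CW_n$. Since $W_n\ge\sqrt S$, the right-hand side of (4.7) satisfies the required bounds at all non-exceptional $n\ge1$ if $S$ is large. At $n=0$ the radicand is $R^2+O(R)$.

In the exceptional case the radicand is $\max(F_1,S)-X_2/\lambda_1-m_0X_1-m_1X_0$. Here $-X_2$ is of exact order $R$, and $m_1=-c_{1,2}/\lambda_1-b\le0$ by (4.1). So the radicand is of exact order $R$, and the set is invariant for large $R$.

All radicands are at least $\gamma^2S/4$. The Lipschitz constant in $\ell^\infty$ is therefore at most $(K+\lambda_1^{-1})/(\gamma\sqrt S)<1$. Let $X^0$ be the fixed point, and evaluate $F_n$ at $X^0_0$ from now on.

**Step 2: an approximate trajectory.** The sequence
$$\sigma_n=a+R^2t_{2,n}/\lambda_2+X^0_0\,t_{1,n+1}/\lambda_1$$
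decreases to $a$, and $W_n^2\le C(S+\sigma_n)$. As $n\to\infty$, both $F_n/\sigma_n$ and $\sigma_{n+1}/\sigma_n$ tend to $1$, uniformly in $R$.

Let $n_1$ be the first $n$ with $\sigma_n\le S$. Let $n_2$ be the first $n$ with $\sigma_n\le\underline s$; in case (i), $n_2=\infty$. As $R\to\infty$:

- $n_1\to\infty$ and $n_2-n_1\to\infty$;
- $\sigma_{n_1+j}\to S$ for each fixed $j\in\mathbb Z$;
- $\sigma_n-\sigma_{n+1}\to0$ and $F_n-\sigma_n\to0$, uniformly in $n\ge n_1$;
- $\max(F_n,S)-F_n\to0$, uniformly in $n<n_1$.

Consider a pointwise limit of the sequences $j\mapsto X^0_{n_1+j}$, with $n_1$ fixed modulo $l$. By (4.6) it is a bounded solution of (4.5) with $s=S$, and it has the signs of $\xi(S)$. Lemma 3 then gives
$$X^0_{n_1+j}-\xi_{n_1+j}(S)\to0\quad\text{for each fixed }j. \tag{4.8}$$

Put $s_n=\max(\sigma_n,\underline s)$ and
$$\bar X_n=X^0_n\quad(0\le n<n_1),\qquad \bar X_n=\xi_n(s_n)\quad(n\ge n_1).$$
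Let $\rho_n=(M\bar X)_n+\bar X_n^2-F_n$ for $n<n_2$, and $\rho_n=0$ for $n\ge n_2$. We claim that $\|\rho\|_\infty\to0$.

For $n<n_1$ this follows from (4.7) and (4.8). For $n_1\le n<n_2$,
$$\rho_n=\sum_jm_j\bigl(\bar X_{n-j}-\xi_{n-j}(\sigma_n)\bigr)+\sigma_n-F_n.$$
The terms with $j\le J$ tend to zero uniformly, by (4.8) and the continuity of $\xi(s)$. By (4.6), the remaining terms contribute at most $C(S)J^{-\alpha}$. This proves the claim.

**Step 3: correction to a true trajectory.** The sequence $\bar X+y$ satisfies (4.4) for $n<n_2$ provided that
$$\mathcal L^+y+y^2+\rho=0,\qquad (\mathcal L^+y)_n=(My)_n+2\bar X_ny_n-\lambda_1^{-1}t_{1,n+1}y_0. \tag{4.9}$$

The operators $\mathcal L_s=M+2\xi(s)$ are invertible on $\ell^\infty(\mathbb Z)$ for $\underline s\le s\le S$, and their inverses are uniformly continuous in $s$. For a bounded sequence $f$, extended by zero to $n<0$, define
$$(Qf)_n=\frac{f_n}{2\bar X_n}\quad(0\le n<n_1),\qquad (Qf)_n=(\mathcal L_{s_n}^{-1}f)_n\quad(n\ge n_1).$$
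The norm of $Q$ is bounded independently of $R$. Let $\|f\|\le1$. By Step 1 and Lemma 3, $|(Qf)_k|\le C/\sqrt S$ for $k\le n_1$. Hence
$$|(\mathcal L^+Qf-f)_n|\le C/\sqrt S\qquad(n<n_1).$$

For $n\ge n_1$ put $g=\mathcal L_{s_n}^{-1}f$. Then
$$(\mathcal L^+Qf-f)_n=\sum_jm_j\bigl((Qf)_{n-j}-g_{n-j}\bigr)-\lambda_1^{-1}t_{1,n+1}(Qf)_0.$$
The last term is at most $C/\sqrt S$. The terms of the sum are of three kinds.

- Those with $j>J$ contribute at most $C(S,\underline s)J^{-\alpha}$.
- Those with $j\le J$ and $n-j\ge n_1$ tend to zero uniformly as $R\to\infty$, because $s_{n-j}-s_n\to0$.
- Those with $j\le J$ and $n-j<n_1$ occur only when $s_n=S+o(1)$. Both entries are then at most $C/\sqrt S$.

Choosing first $S$, then $J$, and then $R$ large, we get $\|\mathcal L^+Q-I\|\le1/2$. So $Q'=Q(\mathcal L^+Q)^{-1}$ is a right inverse of $\mathcal L^+$, bounded independently of $R$. The contraction principle applied to $y=-Q'(\rho+y^2)$ solves (4.9), with $\|y\|\le2\|Q'\|\,\|\rho\|\to0$.

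In case (i), $X=\bar X+y$ is a trajectory for all $n$, and $\limsup|X_n-\xi_n(a)|\le\|y\|$. For large $R$, Lemma 2(c) completes the proof.

**Step 4: the attracting part of the family.** In case (ii), take $\delta=1/k$. Take $R=R_k$ so large that $n_1$ and $n_2-n_1$ exceed $k$, and that $\|y\|$ and the uniform errors listed in Step 2 are less than $1/k$.

By continuity there is a nonempty open set $O_k$ of initial conditions whose trajectories satisfy $|X_n-\bar X_n|<2/k$ for $n\le n_2$. We may also assume that their forcing differs from $\sigma_n$ by less than $2/k$ for $n\ge n_1$.

Let $\eta$ be the radius of uniform attraction, and put $\hat\sigma_n=\min(\sigma_n,a_*)$. We claim that for large $k$ all trajectories from $O_k$ satisfy
$$|X_n-\xi_n(\hat\sigma_n)|\le\eta\quad\text{for all }n\ge n_2. \tag{4.10}$$

Otherwise, for infinitely many $k$ there is a trajectory with a first time $\tau>n_2$ at which (4.10) fails. Shift it by a multiple of $l$ so that $\tau$ becomes $\tau_*\in\{0,\dots,l-1\}$. Pass to a subsequence along which $\tau_*$ is constant, $\hat\sigma_\tau\to s\in[a,a_*]$, and the shifted trajectories converge pointwise.

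By (4.6), the limit $X^*$ solves (4.5) on the half-line $n\le\tau_*$. For $n<\tau_*$ it stays within $\eta$ of $\xi(s)$, so it equals $\xi(s)$ there. The equation determines $X^*_{\tau_*}$ from the earlier values, so $X^*_{\tau_*}=\xi_{\tau_*}(s)$. This contradicts $|X^*_{\tau_*}-\xi_{\tau_*}(s)|\ge\eta$.

Thus (4.10) holds. Since $\hat\sigma_n\to a$, Lemma 2(c) gives $X_n-\xi_n(a)\to0$. ∎

Lemma 3 and case (i) give the full converse for large $a$.

**Corollary 1.** *If $a>(5+2\sqrt5)K^2/4$, then for every $l$ the equations (2.2) of the Hénon map have exactly $2^l$ real solutions, and each of them is realized.*

To use case (ii), we need attraction up to and including a period doubling point. The next lemma proves it without a center manifold. We write $H_s$ for the matrix $H$ of $\xi(s)$.

**Lemma 4.** *Let $\xi(s)$ be a smooth family of $l$-periodic solutions of (4.5) near $s=a_*$, and put $\delta=s-a_*$. Assume that:*

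1. *the only zero of $\det H_{a_*}$ in $|w|\le1$ is a simple zero at $w=-1$;*
2. *the corresponding zero of $\det H_s$ is $w(s)=-1+c\delta+o(\delta)$, with $c>0$;*
3. *for small $\delta>0$ there are $2l$-periodic solutions whose distance from $\xi(s)$ is of exact order $\sqrt\delta$.*

*Then the family is uniformly attracting on $[a_*-\delta_0,a_*]$ for some $\delta_0>0$.*

*Proof.* Write $H=H_{a_*}$. The function $m$ is analytic at each point of the unit circle other than $1$, so $H$ is analytic at $w=-1$. By the local form of Wiener's lemma,
$$H(w)^{-1}=\frac{\phi\psi^T}{1+w}+T(w),\qquad \psi^TH(-1)=0,$$
with real vectors $\phi,\psi$. Both $T(w)$ and $\pi(w)=\psi^TH(w)/(1+w)$ have summable Taylor coefficients. Moreover $I=\phi\,\pi(w)+T(w)H(w)$.

Let $y\neq0$ be the deviation from $\xi(s)$ of a solution on a left half-line, which we restrict to complete blocks. Put $\eta=\sup|y_n|$ and $\epsilon=\eta^2+|\delta|$. All estimates refer to $\epsilon\to0$. We have $H\mathbf y=\mathbf f$, where
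$$f_n=-y_n^2-2\bigl(\xi_n(s)-\xi_n(a_*)\bigr)y_n.$$
The scalar sequence $u=\pi\mathbf y$ satisfies
$$\mathbf y_k=\phi u_k+(T\mathbf f)_k,\qquad u_k+u_{k-1}=\psi^T\mathbf f_k. \tag{4.11}$$

Since $f=O(\eta^2+|\delta|\eta)$, the supremum of $|u|$ is of exact order $\eta$. For each fixed $j$ we also have $u_{k-j}=(-1)^ju_k+O(\eta^2+|\delta|\eta)$. Consequently $\mathbf f_{k-j}=\mathbf q\,u_k^2+O(\eta^3+|\delta|\eta)$, with one fixed vector $\mathbf q$. As $T$ is summable, there are fixed vectors $\phi',\phi''$ such that
$$\mathbf y_k=\phi u_k+\phi'u_k^2,\qquad \mathbf y_{k-1}=-\phi u_k+\phi''u_k^2,$$
up to errors $o(\eta^2)+O(|\delta|\eta)$, uniformly in $k$.

The block $\mathbf f_k$ depends only on $\mathbf y_k$ and $\mathbf y_{k-1}$. Substitution in the second equation of (4.11) gives, with constant coefficients,
$$u_{k-1}=-u_k+p_1\delta u_k+p_2u_k^2+p_3u_k^3+o(\eta\epsilon).$$
Applying this twice, we obtain
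$$u_{k-2}=u_k\bigl(1-A_1\delta+A_3u_k^2\bigr)+o(\eta\epsilon),\qquad A_1=2p_1,\quad A_3=-2(p_3+p_2^2). \tag{4.12}$$

It remains to find the signs of $A_1$ and $A_3$. For the equation linearized at $\xi(s)$, the same computation gives $u_{k-2}=u_k(1-A_1\delta)+o(|\delta|\eta)$. For $\delta>0$, apply this to the solution with $\mathbf y_{k-1}=w(s)\mathbf y_k$, which is bounded on left half-lines. This yields $A_1=2c>0$.

Next apply (4.12) to the $2l$-periodic solutions, at an index where $|u_k|$ is largest. Then $A_3u_k^2=A_1\delta+o(\delta)$, so $A_3>0$.

Finally let $\delta\le0$, and choose $k$ with $|u_k|$ sufficiently close to $\sup|u|$. By (4.12), $|u_{k-2}|\ge|u_k|+c'\eta\epsilon>\sup|u|$ for some $c'>0$. This is impossible, so no such $y$ exists when $\epsilon$ is small. ∎

### 4.3 Period two points of the fractional difference Hénon map

As in [6], we take the fractional difference kernel with $\alpha_1=\alpha_2=\alpha$ and put $C_0=1-(2/h)^\alpha$. Assumption (4.1) means that $h\le1$, with $b\ge0$ if $h=1$. We have
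$$m(z)=\omega(z)-\frac b{\omega(z)},\qquad \omega(z)=1+\frac{(1-z)^\alpha}{h^\alpha z},\qquad \omega(-1)=C_0<0.$$
Define
$$\mu(z)=m(z)-m(-1)=(\omega-C_0)\Bigl(1+\frac b{C_0\omega}\Bigr),$$
$$a_1=\frac{m(-1)^2}4-\frac{m(1)m(-1)}2,\qquad a_2=a_1+\frac{|\mu(i)|^2}4. \tag{4.13}$$
The number $a_1$ is the bifurcation value $a_{bif}$ of [6]. For $b=0$, the number $a_2$ corresponds to the linear stability threshold found in [9] for the logistic map.

Put $\beta=1-\alpha/2$, $\nu=\sin(\beta\pi/3)$, $\kappa=\min(1,|C_0|)$ and $B=|b/C_0|$. We assume
$$B<\min(\nu,\kappa),\qquad 2B<\beta\nu(\nu-B),\qquad \arcsin\frac B\nu+\arcsin\frac B\kappa<\frac{\beta\pi}6. \tag{4.14}$$
For every $\alpha$ and $h$, these inequalities hold on an interval of values of $b$ around zero.

**Theorem 3.** *Under (4.1) and (4.14), the map has a trajectory converging to a cycle of minimal period two if and only if $a>a_1$. For $a_1<a\le a_2$, this cycle is attracting and is the limit for a nonempty open set of initial conditions. For $a>a_2$ it is hyperbolic and not linearly stable.*

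*Proof.* **The cycle.** Substituting $X_n=p+q(-1)^n$ with $q\ne0$ in (4.5) gives $2p=-m(-1)$ and $q^2=s-a_1$. So a cycle of minimal period two exists exactly when $s>a_1$.

Write $\mu(z)=\mu_e(w)+z\mu_o(w)$ with $w=z^2$. Then
$$H(w)=\begin{pmatrix}w\mu_o&w(\mu_e+2q)\\ \mu_e-2q&w\mu_o\end{pmatrix},\qquad \det H(w)=-w\bigl(\Psi(w)-4(s-a_1)\bigr), \tag{4.15}$$
where $\Psi(z^2)=\mu(z)\mu(-z)$. The function $\Psi$ has a simple pole at $w=0$.

**The curve $\Psi(e^{2i\theta})$.** Let $z=e^{i\theta}$ with $0<\theta<\pi$. Put $\psi=\pi-\theta$, $\varrho=\cos^\alpha(\psi/2)$ and $\Lambda=1-C_0$. Then
$$\omega=1-\Lambda\varrho e^{i\beta\psi},\qquad \omega-C_0=\Lambda v,\qquad v=1-\varrho e^{i\beta\psi}.$$
The function $\vartheta(\theta)=-\arg v$ takes values in $[0,\pi/2)$, and
$$|v|^2\vartheta'=\varrho\Bigl[\frac\alpha2\tan\frac\psi2\,\sin\beta\psi+\beta(\varrho-\cos\beta\psi)\Bigr].$$
Since $\varrho\ge\cos(\psi/2)\ge\cos\beta\psi$, we get $\vartheta'>0$.

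For $\theta\ge\pi/3$ we have $\sin\beta\psi\ge\sin(\psi/2)$. With $\cos(\psi/2)=e^{-L}$, the first term in the bracket is then at least $\alpha\sinh L\ge\sinh\alpha L=(1-\varrho^2)/(2\varrho)$. As $|v|^2=1-\varrho^2+2\varrho(\varrho-\cos\beta\psi)$, we obtain
$$\vartheta'\ge\beta/2\qquad(\pi/3\le\theta<\pi). \tag{4.16}$$

We also need three bounds for $\omega$.

- For all $\theta$, $|\omega|^2\ge1+\varrho^2\Lambda(\Lambda-2)\ge\kappa^2$.
- For $\theta\le2\pi/3$, $|\omega|\ge\nu\max(1,\Lambda\varrho)$, because $\beta\pi/3\le\beta\psi<\pi$.
- For $\theta\ge\pi/3$, $|d\omega/d\theta|\le\Lambda\varrho\,(3\alpha^2/4+\beta^2)^{1/2}\le\Lambda\varrho$.

Hence $P(\theta)=\arg(1+b/(C_0\omega))$ satisfies $|P|\le\arcsin(B/\kappa)$ everywhere and $|P|\le\arcsin(B/\nu)$ for $\theta\le2\pi/3$. On $[\pi/3,2\pi/3]$ it satisfies $|P'|\le B/(\nu(\nu-B))<\beta/2$. Now
$$\arg\Psi(e^{2i\theta})=\vartheta(\pi-\theta)-\vartheta(\theta)+P(\theta)-P(\pi-\theta).$$
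For $\pi/3\le\theta<\pi/2$ this is positive by (4.16) and the bound on $P'$, and its derivative at $\pi/2$ is negative. For $0<\theta<\pi/3$ it is positive by (4.14), since $\vartheta(\pi-\theta)-\vartheta(\theta)\ge\beta\pi/6$. In both cases it is less than $\pi$.

Thus the curve starts at $\Psi(1)=0$ and runs through the open upper half-plane. It crosses the real axis at $\Psi(-1)=|\mu(i)|^2$, where $\Psi'(-1)>0$, and returns symmetrically through the lower half-plane. The same estimates give
$$\mu(1)>0,\qquad \operatorname{Re}\mu(i)>0, \tag{4.17}$$
the second because $\vartheta(\pi/2)\le\pi/2-\beta\pi/4$ and $|P|<\beta\pi/6$.

**Zeros of $\det H$.** The curve has winding number $-1$ about $4(s-a_1)$ if $a_1<s<a_2$, and $0$ if $s>a_2$. By (4.15), the cycle is linearly stable for $a_1<s<a_2$. For $s>a_2$ it is hyperbolic, with exactly one zero in the unit disc.

At $s=a_2$ there is no zero in the open disc, by Hurwitz's theorem. The only zero on the circle is the simple zero $w=-1$. So assumptions 1 and 2 of Lemma 4 hold with $a_*=a_2$ and $c=4/\Psi'(-1)$.

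**The period four cycle.** Substitute $X_n=p+q(-1)^n+\zeta i^n+\bar\zeta(-i)^n$ in (4.5), with $2p=-m(-1)+d$. This gives
$$(\mu(-i)+d)\zeta+2q\bar\zeta=0,\qquad dq+2\operatorname{Re}\zeta^2=0,\qquad s=m(1)p+p^2+q^2+2|\zeta|^2.$$
For small $d>0$ these equations are solved by
$$2q=|\mu(i)+d|,\qquad \frac{\bar\zeta}{\zeta}=-\frac{\mu(-i)+d}{2q},\qquad |\zeta|^2=\frac{dq^2}{\operatorname{Re}\mu(i)+d}.$$
At $d=0$ we have $s=a_2$, and by (4.17)
$$\frac{\partial s}{\partial d}=\frac{\mu(1)+\operatorname{Re}\mu(i)}2+\frac{|\mu(i)|^2}{2\operatorname{Re}\mu(i)}>0.$$
This verifies assumption 3.

By Lemmas 2 and 4, the family is uniformly attracting on $[a,a_2]$ whenever $a_1<a\le a_2$. Theorem 2(ii) applies for these $a$, and Theorem 2(i) applies for $a>a_2$. For $a\le a_1$ the necessary equations (2.2) have no real solution of minimal period two. ∎

The figure in [6] uses $\alpha=0.6$ and $b=0.05$, with $h=1$. For these values $\kappa\approx0.516$, $\nu\approx0.669$ and $B\approx0.097$. The last two inequalities in (4.14) read $0.194<0.268$ and $0.335<0.367$. Thus the whole period two branch $a>a_1\approx0.243$ is realized, and it is attracting up to $a_2\approx0.74$.

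## 5 Generalized fractional Lozi map

For the Lozi map, $G_1=-\lambda_1(1-x-a|x|+y)$ and $G_2$ is unchanged. Let $0<\lambda_2\le1$, let $b$ be arbitrary, and define $M$ and $K$ as in Section 4.1. The cycles are the periodic solutions of $Mx+a|x|=1$.

**Theorem 4.** *If $a>2K$, then for every $l$ the equations (2.2) have exactly $2^l$ real solutions. Their first components are*
$$x=(M+a\operatorname{diag}e)^{-1}\mathbf 1,$$
*where $e$ runs over the $l$-periodic sign sequences. Each of them is realized.*

*Proof.* The map $x\mapsto e(1-Mx)/a$ is a contraction of $\ell^\infty(\mathbb Z)$. Its fixed point satisfies $\|x\|\le1/(a-K)$, and hence
$$e_nx_n\ge\frac1a\Bigl(1-\frac K{a-K}\Bigr)>0.$$
So it solves $Mx+a|x|=1$. Conversely, every bounded solution is the fixed point that belongs to its own sign sequence. This proves the first two statements.

Now apply the same map at the indices $n\ge0$ to sequences with $x_n=x_0$ for $n<0$. The same estimates give a solution of $Mx+a|x|=1$ for $n\ge0$ with signs $e_n$. Since $\lambda_2r(1)=1$, the corresponding $y$ has the constant prehistory $bx_0$. By Lemma 1, this is the trajectory with initial condition $(x_0,bx_0)$.

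Every pointwise limit of its shifts by multiples of $l$ is a fixed point of the contraction on $\mathbb Z$. So the trajectory converges to the cycle. ∎

## 6 Conclusion

The periodic point equations of [6] are not sufficient, even together with linear stability. Stable ghost cycles occur on open sets of maps for all dimensions, periods $l\ge2$ and orders in $(0,1)$. An asymptotic bifurcation diagram may therefore contain stable branches that no trajectory approaches.

For the Hénon map, Theorem 2 shows that a branch is realized if it continues to large $a$ through linearly stable cycles, a supercritical period doubling, and hyperbolic cycles. This gives the complete answer for period two under (4.14), and for all periods when $a$ is large.

The condition of Theorem 2 is not claimed to be necessary. We do not know whether the Hénon or Lozi map itself has stable ghost cycles at other parameter values. Orders greater than one are not covered here.

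## References

1. Tarasov, V.E., Tarasova, V.V.: Economic Dynamics with Memory: Fractional Calculus Approach. De Gruyter, Berlin (2021)
2. Tarasov, V.E., Zaslavsky, G.M.: Fractional equations of kicked systems and discrete maps. J. Phys. A **41**, 435101 (2008)
3. Wu, G.-C., Baleanu, D.: Discrete fractional logistic map and its chaos. Nonlinear Dyn. **75**, 283–287 (2014)
4. Edelman, M.: Cycles in asymptotically stable and chaotic fractional maps. Nonlinear Dyn. **104**, 2829–2841 (2021)
5. Edelman, M., Helman, A.B.: Asymptotic cycles in fractional maps of arbitrary positive orders. Fract. Calc. Appl. Anal. **25**, 181–206 (2022)
6. Edelman, M.: Asymptotic cycles in fractional generalizations of multidimensional maps. Fract. Calc. Appl. Anal. (2025); arXiv:2408.00134
7. Edelman, M., Helman, A.B., Smidtaite, R.: Bifurcations and transition to chaos in generalized fractional maps of the orders $0<\alpha<1$. Chaos **33**, 063123 (2023)
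8. Edelman, M.: Asymptotically periodic and bifurcation points in fractional difference maps. arXiv:2412.20877
9. Bhalekar, S., Gade, P.M.: Fractional order periodic maps: stability analysis and application to the periodic-2 limit cycles in the nonlinear systems. arXiv:2304.08208
10. Haacker, P.-E., Leine, R.I., Chaudhary, R., Diethelm, K., Schmidt, A., Hashemishahraki, S.: Hill-type stability analysis of periodic solutions of fractional-order differential equations. arXiv:2509.24639
11. Edelman, M.: Universal fractional map and cascade of bifurcations type attractors. Chaos **23**, 033127 (2013)
12. Aubry, S., Abramovici, G.: Chaotic trajectories in the standard map. The concept of anti-integrability. Physica D **43**, 199–219 (1990)
13. Sterling, D., Meiss, J.D.: Computing periodic orbits using the anti-integrable limit. Phys. Lett. A **241**, 46–52 (1998)
14. Desoer, C.A.: Slowly varying discrete system $x_{i+1}=A_ix_i$. Electron. Lett. **6**, 339–340 (1970)
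15. Kuznetsov, Yu.A.: Elements of Applied Bifurcation Theory, 3rd edn. Springer, New York (2004)
16. Kaluza, T.: Über die Koeffizienten reziproker Potenzreihen. Math. Z. **28**, 161–170 (1928)
17. Li, L., Liu, J.-G.: A note on deconvolution with completely monotone sequences and discrete fractional calculus. Quart. Appl. Math. **76**, 189–198 (2018)
18. Jaffard, S.: Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications. Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461–476 (1990)
19. Devaney, R., Nitecki, Z.: Shift automorphisms in the Hénon mapping. Commun. Math. Phys. **67**, 137–146 (1979)
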